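\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\om}{\omega}
\newcommand{\ov}{\overline}
\newcommand{\imat}{\sqrt{-1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ke}{Ker}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

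\begin{document}
\title[Toeplitz operators without kernel asymptotics]
{Toeplitz operators on symplectic manifolds\\ without kernel asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ma and Marinescu that the product
of two Toeplitz operators on a compact symplectic manifold has a full
asymptotic expansion with bidifferential coefficients. The proof uses no
Schwartz kernels. It rests on the Lichnerowicz formula, integration by
parts and an exact recursion for products of differential operators and
resolvents.
\end{abstract}

\maketitle

\setcounter{section}{-1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s0}

To quantize a phase space is to replace its functions by operators, in such
a way that the product and the Poisson bracket of functions reappear when
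Planck's constant tends to zero. In the Berezin-Toeplitz scheme, a function
acts by multiplication on the sections of the $p$-th power of a line bundle
$L$, and this action is compressed to a finite dimensional quantum space.
Planck's constant is $1/p$.

On a compact K\"ahler manifold the quantum space is $H^0(X,L^p)$. The
semi-classical limit was established there by Bordemann, Meinrenken and
Schlichenmaier \cite{BMS}, and the full expansion of a product by
Schlichenmaier \cite{Sch}. Both papers use the microlocal theory of Boutet de
Monvel and Guillemin \cite{BG}, which was applied to symplectic manifolds in
\cite{Gu,BU}.

We work in the following setting. Let $(X,\om)$ be a compact symplectic
manifold, $\dim X=2n$. Let $L$ be a Hermitian line bundle with a Hermitian
connection whose curvature $R^L$ satisfies
\begin{equation}\label{preq}
\frac{\imat}{2\pi}R^L=\om ,
\end{equation}
and let $E$ be any Hermitian vector bundle with a Hermitian connection. Fix an
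almost complex structure $J$ with $\om(J\cdot,J\cdot)=\om$ and
$\om(\cdot,J\cdot)>0$, and a $J$-invariant Riemannian metric $g^{TX}$, which
may differ from $\om(\cdot,J\cdot)$. These data define a spin$^c$ Dirac
operator $D_p$ on $E_p=\Lambda(T^{*(0,1)}X)\otimes L^p\otimes E$ for
$p\geqslant1$. The \textbf{\emph{Bergman projection}} $P_p$ is the orthogonal
projection of $L^2(X,E_p)$ onto $\ke(D_p)$, and we put
\[
T_{f,\,p}=P_p\,f\,P_p\,,\qquad f\in\cC^\infty(X,\End(E)).
\]
A family $T_p=P_pT_pP_p$ is a \textbf{\emph{Toeplitz operator}} if there are
$g_r\in\cC^\infty(X,\End(E))$ such that, in operator norm,
\begin{equation}\label{toep}
\Big\|T_p-\sum_{r=0}^kp^{-r}T_{g_r,\,p}\Big\|=\mO(p^{-k-1})
\quad\text{for every }k\geqslant0 .
\end{equation}
The Poisson bracket is that of $2\pi\om$, namely $\{f,g\}=dg(\xi_f)$ with
$2\pi\,i_{\xi_f}\om=df$. Our aim is a simple proof of the following result.

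\begin{thm}[Ma-Marinescu {\cite[Theorem 1.1]{MM08}}]\label{main}
There are bidifferential operators $C_r$, with $C_0(f,g)=fg$, such that for
all $f,g\in\cC^\infty(X,\End(E))$ the product $T_{f,\,p}\,T_{g,\,p}$ is a
Toeplitz operator and, in the sense of \eqref{toep},
\begin{equation}\label{exp}
T_{f,\,p}\,T_{g,\,p}=\sum_{r=0}^\infty p^{-r}\,T_{C_r(f,g),\,p}
+\mO(p^{-\infty}).
\end{equation}
For $f,g\in\cC^\infty(X)$ one has $C_1(f,g)-C_1(g,f)=\imat\{f,g\}\Id_E$, so that
\begin{equation}\label{comm}
[T_{f,\,p}\,,T_{g,\,p}]=\frac{\imat}{p}\,T_{\{f,g\},\,p}+\mO(p^{-2}).
\end{equation}
\end{thm}

The proof in \cite{MM08} starts from the full off-diagonal expansion of the
Schwartz kernel of $P_p$, due to Dai, Liu and Ma \cite{DLM}. It then develops
a calculus of model kernels on $\C^n$ and a criterion which recognizes a
Toeplitz operator from its kernel. Charles \cite{Ch16} gave a concise theory
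based on an algebra of kernels with Gaussian decay, and deduced from
\cite{DLM} that it applies to $\ke(D_p)$. The later work on Bochner Laplacians
\cite{ILMM17,Ko,Ch20,Ch21} and on non-compact manifolds \cite{ILMM26} also
proceeds through expansions of kernels.

Here we argue with the operators themselves. Let $t^2=1/p$ and
$H=t^2D_p^2/2$. We collect the derivatives $t\nabla_{\ov w}$ and the
contractions $i_{\ov w}$, for $\ov w\in T^{(0,1)}X$, into one annihilation
operator $Z$. For holomorphic bundles on a K\"ahler manifold, $ZP_p=0$ when
$p$ is large. In general this fails, but there is an exact substitute. One has
$(H+a)Z=ZH+tB_0$, where $a>0$ is the curvature of $L$ and $B_0$ is a
differential operator. Since $HP_p=0$, it follows that
\begin{equation}\label{key0}
ZP_p=t\,(H+a)^{-1}B_0\,P_p\,.
\end{equation}
We therefore consider all products $W$ of differential operators, of
$(H+a)^{-1}$ and of the Green operator of $H$, with $P_p$ as last factor. They
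are bounded uniformly in $p$. Normal ordering and \eqref{key0} give
$P_pW=T_{\sigma,\,p}+tP_pW'$, where $\sigma$ is computed locally and $W'$ is a
sum of products of the same kind. Iteration yields an expansion in powers of
$t$. The odd powers drop out because $t$ may be taken of either sign.

The only results used without proof are the Lichnerowicz formula and the basic
theory of a single elliptic operator on a compact manifold. The method gives
no pointwise information on kernels, and we do not treat the non-compact and
orbifold cases of \cite{MM08}.

Several ingredients come from earlier work. The use of the spectral gap to
estimate Toeplitz products on K\"ahler manifolds goes back at least to Hawkins
\cite{Ha98,Ha03}. Closest to our argument are the papers of Adachi, Ishiki,
Kanno and Matsumoto \cite{AIKM,AIK}. On a K\"ahler manifold they express
$1-P_p$ through the inverse of $D_p^2$, as we do in \eqref{start}, and compute
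$C_0,C_1,C_2$. For the existence of an expansion in integer powers, \cite{AIK}
appeals to the Bergman kernel. The prototype for turning a compressed
differential operator into a Toeplitz operator is Tuynman's lemma \cite{Tu}.
The components of $Z$ are curved versions of the annihilation operators of the
model in \cite{MM08} (see also \cite{Ch20}), and rescaled Sobolev norms like
ours are used locally in \cite{DLM}. What we add is the use of \eqref{key0} to
close the recursion at all orders, with no integrability assumption.

The paper has three sections. Section \ref{s1} contains the commutation
relations and Section \ref{s2} the estimates. In Section \ref{s3} we set up
the recursion and prove Theorem \ref{main}.

Throughout, $t$ runs over the set $\{\pm p^{-1/2}:p\geqslant1\}$, \emph{both
signs being allowed}, and $p=t^{-2}$. Constants $C$ are independent of $t$.
Bundle maps are smooth and independent of $t$, and they act as the identity on
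the tensor factors which are not mentioned.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Calculus of rescaled differential operators}\label{s1}

In Section \ref{s1.1} we introduce a class of differential operators and
compute $D_p^2$ in it. In Section \ref{s1.2} we put the operators of this
class in normal order.

\subsection{The Dirac operator and its square}\label{s1.1}

Write $\Lambda=\Lambda(T^{*(0,1)}X)$. We denote by $\{e_i\}$ and $\{w_j\}$
local orthonormal frames of $TX$ and $T^{(1,0)}X$, and by $\{\ov w^j\}$ the
frame dual to $\{\ov w_j\}$. The Clifford action on $\Lambda$ is given by
$\bc(w_j)=\sqrt2\,\ov w^j\wedge$ and $\bc(\ov w_j)=-\sqrt2\,i_{\ov w_j}$. The
Levi-Civita connection $\nabla^{TX}$ induces the Clifford connection on
$\Lambda$. We only need to know that it is Hermitian, preserves the parity of
forms and satisfies $[\nabla_U,\bc(v)]=\bc(\nabla^{TX}_Uv)$.

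A \textbf{\emph{twisting bundle}} is a Hermitian vector bundle $F$ with a
Hermitian connection, independent of $t$. We set
$F_p=\Lambda\otimes L^p\otimes F$ and write $\nabla$ for all tensor product
connections. For every $F$ we use the same symbols for the
\textbf{\emph{spin$^c$ Dirac operator}} on $F_p$ and its rescaled square:
\begin{equation}\label{dirac}
D_p=\sum_i\bc(e_i)\nabla_{e_i}
=\sqrt2\sum_j\big(\ov w^j\wedge\nabla_{\ov w_j}-i_{\ov w_j}\nabla_{w_j}\big),
\qquad H=\frac{t^2}{2}D_p^2 .
\end{equation}
The operator $D_p$ is elliptic, exchanges even and odd forms, and is formally
self-adjoint with respect to the Riemannian volume. The Lichnerowicz formula
\cite[Theorem II.8.2]{LM} states that
\begin{equation}\label{lich}
D_p^2=\nabla^*\nabla+\frac12\sum_{i,j}\bc(e_i)\bc(e_j)
\big(pR^L+R^{\Lambda\otimes F}\big)(e_i,e_j),
\end{equation}
where $R^{\Lambda\otimes F}$ is the curvature of $\Lambda\otimes F$.

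\begin{defn}\label{defA}
For twisting bundles $F,F'$, let $\cA(F,F')$ be the space of families of
operators $\cC^\infty(X,F_p)\to\cC^\infty(X,F'_p)$ given by a finite sum
\begin{equation}\label{formA}
A=\sum_{j,k\geqslant0}t^j\,\theta_{jk}\,(t\nabla)^k ,
\end{equation}
whose \textbf{\emph{coefficients}} $\theta_{jk}$ are bundle maps
$(T^*X)^{\otimes k}\otimes\Lambda\otimes F\to\Lambda\otimes F'$. We say that
$A$ has order $\leqslant d$ if only terms with $k\leqslant d$ occur. We omit
$F,F'$ when they are clear, and write $A\equiv B$ if $A-B\in t\cA$.
\end{defn}

Locally, the elements of order $\leqslant d$ are the sums of products of
powers of $t$, bundle maps and at most $d$ operators $t\nabla_U$, where $U$
is a complex vector field. By a partition of unity, congruences may be checked
locally. Since $t^2p=1$, we have
\begin{equation}\label{rel}
\begin{gathered}
{[t\nabla_U,\theta]}=t\,(\nabla_U\theta),\qquad
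(t\nabla_U)^*=-t\nabla_{\ov U}-t\dive\ov U,\\
[t\nabla_U,t\nabla_{U'}]=R^L(U,U')+t\,(t\nabla_{[U,U']})
+t^2R^{\Lambda\otimes F}(U,U').
\end{gathered}
\end{equation}
The class $\cA$ and the relation $\equiv$ are stable under composition and
formal adjoints, and $H\in\cA$.

\begin{notation}\label{dep}
An element of $\cA$ is always given together with its coefficients. An object
\textbf{\emph{depends differentially}} on another if it is obtained from it by
a linear differential operator independent of $t$. Here an element of $\cA$
stands for its list of coefficients, the range of the indices in
\eqref{formA} being fixed. By the Leibniz rule, the coefficients of $AB$ are
bidifferential expressions in those of $A$ and $B$.
\end{notation}

By \eqref{preq}, $R^L$ has type $(1,1)$, and the formulas
\begin{equation}\label{defa}
a_{jk}=R^L(w_k,\ov w_j),\qquad a\,\ov w^k=\sum_ja_{jk}\ov w^j,\qquad
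\mN=\sum_{j,k}a_{jk}\,\ov w^j\wedge i_{\ov w_k}
\end{equation}
define a positive self-adjoint endomorphism $a$ of $T^{*(0,1)}X$ and its
extension $\mN$ to $\Lambda$ as a derivation. Let $\tau=\sum_ja_{jj}$, and fix
$\mu_0>0$ with $a\geqslant\mu_0$ on $X$. Then $\mN\geqslant q\mu_0$ on forms
of degree $q$.

\begin{lemma}\label{lemH}
There are a bundle map $K$ and an operator $S\in\cA$ of order $\leqslant1$ with
\begin{align}
H&=\tfrac12(t\nabla)^*(t\nabla)+\mN-\tfrac12\tau+t^2K,\label{H1}\\
H&=(t\nabla^{0,1})^*(t\nabla^{0,1})+\mN+tS.\label{H2}
\end{align}
\end{lemma}

\begin{proof}
Formula \eqref{H1} is \eqref{lich}, because
\[
\frac12\sum_{i,j}\bc(e_i)\bc(e_j)R^L(e_i,e_j)
=\sum_{j,k}a_{jk}\,[\,\ov w^j\wedge\,,\,i_{\ov w_k}]=2\mN-\tau .
\]
Next, $(t\nabla)^*(t\nabla)$ is the sum of
$\sum_j(t\nabla_{w_j})^*(t\nabla_{w_j})$ and
$\sum_j(t\nabla_{\ov w_j})^*(t\nabla_{\ov w_j})$. By \eqref{rel}, up to $t$
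times an operator of order $\leqslant1$, the first sum minus the second equals
$\sum_j[t\nabla_{w_j},t\nabla_{\ov w_j}]$, and hence $\tau$. This gives
\eqref{H2}.
\end{proof}

\subsection{Annihilation operators and normal order}\label{s1.2}

For $1\leqslant j\leqslant n$ we define locally
\[
Z_j=t\nabla_{\ov w_j},\quad Z_{n+j}=i_{\ov w_j},\qquad\text{so that}\qquad
Z_j^*\equiv-t\nabla_{w_j},\quad Z_{n+j}^*=\ov w^j\wedge .
\]
By \eqref{rel}, these operators commute modulo $t\cA$ with functions and with
maps between twisting bundles, and for $1\leqslant\alpha,\beta\leqslant2n$,
\begin{equation}\label{ccr}
Z_\alpha Z_\beta\equiv\pm Z_\beta Z_\alpha,\qquad
Z_\alpha Z_\beta^*\equiv\pm Z_\beta^*Z_\alpha+m_{\alpha\beta},\qquad
(m_{\alpha\beta})=\begin{pmatrix}(a_{jk})&0\\0&\Id\end{pmatrix}.
\end{equation}
The minus sign occurs exactly when both $\alpha$ and $\beta$ exceed $n$.

Let $V=T^{*(0,1)}X\oplus T^{*(0,1)}X$, with any Hermitian connection and with
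the local frame $v_j=(\ov w^j,0)$, $v_{n+j}=(0,\ov w^j)$. The
\textbf{\emph{annihilation operator}}
\[
Z=\sum_{\alpha=1}^{2n}v_\alpha\otimes Z_\alpha\in\cA(F,V\otimes F)
\]
does not depend on the frame. Iterating its adjoint gives
$Z^{*k}\in\cA(V^{\otimes k}\otimes F,F)$. We let $a$ act on both summands of
$V$, and denote by $a^{(k)}$ the sum of its actions on the $k$ factors of
$V^{\otimes k}$. Thus $a^{(0)}=0$, while $a^{(k)}\geqslant k\mu_0$ has a smooth
inverse for $k\geqslant1$.

\begin{lemma}\label{lemZ}
There is $B_0\in\cA(F,V\otimes F)$ such that
\begin{equation}\label{ZH}
(H+a)Z=ZH+tB_0 .
\end{equation}
Fix a bundle map $\psi:F\to F$. For every bundle map
$\varphi:E\to V^{\otimes k}\otimes F$, $k\geqslant0$, we have
\begin{equation}\label{HZ}
(H+\psi)\,Z^{*k}\varphi=Z^{*k}\,(a^{(k)}+\psi)\varphi+Z^{*k}\varphi\,H+tB,
\end{equation}
where $B\in\cA(E,F)$ depends differentially on $\varphi$.
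\end{lemma}

\begin{proof}
If $\varphi$ is a map between twisting bundles, then
$[D_p,\varphi]=\sum_i\bc(e_i)(\nabla_{e_i}\varphi)$ is a bundle map, and
\begin{equation}\label{Hphi}
H\varphi-\varphi H=\tfrac t2\big(tD_p\,[D_p,\varphi]+[D_p,\varphi]\,tD_p\big)
\in t\cA .
\end{equation}
By \eqref{H2}, $H\equiv\sum_jZ_j^*Z_j+\sum_{j,k}a_{jk}Z_{n+j}^*Z_{n+k}$. Hence
\eqref{ccr} gives
\[
[Z_j,H]\equiv\sum_ka_{jk}Z_k,\qquad [Z_{n+j},H]\equiv\sum_ka_{jk}Z_{n+k}.
\]
Together with \eqref{Hphi} for the local maps $v_\alpha:F\to V\otimes F$, this
proves \eqref{ZH}.

The adjoint of \eqref{ZH} reads $HZ^*\equiv Z^*(H+a)$, and
$\psi Z^*\equiv Z^*\psi$ by the Leibniz rule. So
$(H+\psi)Z^*\equiv Z^*(H+a+\psi)$ for all $F$ and $\psi$. By induction,
$(H+\psi)Z^{*k}\equiv Z^{*k}(H+a^{(k)}+\psi)$. We compose with $\varphi$ on the
right and use \eqref{Hphi} to get \eqref{HZ}.
\end{proof}

\begin{lemma}\label{lemN}
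Every $A\in\cA(E,F)$ can be written as a finite sum
\begin{equation}\label{normal}
A=\sum_{k\geqslant0}Z^{*k}\varphi_k+A'Z+tA'',
\end{equation}
where the bundle maps $\varphi_k:E\to V^{\otimes k}\otimes F$ and the
operators $A',A''\in\cA$ depend differentially on $A$.
\end{lemma}

\begin{proof}
Using a fixed partition of unity, we may assume that the coefficients of $A$
have compact support in the domain of a fixed frame $\{w_j\}$. The ordered
monomials in the $Z_{n+j}^*$ and $Z_{n+j}$ form a frame of $\End(\Lambda)$, and
each $t\nabla_U$ is congruent to a combination of the $Z_j$ and $Z_j^*$. Thus
$A$ is congruent to a sum of monomials in the $Z_\alpha$, $Z_\alpha^*$, each
multiplied by a compactly supported bundle map $\varphi:E\to F$.

We move the factors $Z_\alpha$ to the right by \eqref{ccr}. The extra terms
are shorter monomials, so the process ends. The terms which end with some
$Z_\alpha$ make up $A'Z$, because $Z_\alpha$ is a component of $Z$. The others
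have the form
\[
Z_{\alpha_1}^*\cdots Z_{\alpha_k}^*\varphi\equiv
Z^{*k}(v_{\alpha_k}\otimes\dots\otimes v_{\alpha_1}\otimes\varphi).
\]
In all these steps, including the terms collected in $tA''$, the coefficients
of $A$ are only differentiated and multiplied by fixed tensors.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectral gap and resolvent estimates}\label{s2}

This section contains all the analysis needed for Theorem \ref{main}. For
$s\in\cC^\infty(X,F_p)$ put
$\norm{s}_m=\sum_{k\leqslant m}\norm{(t\nabla)^ks}_{L^2}$. The Leibniz rule and
\eqref{H1} give, respectively,
\begin{gather}
\norm{As}_m\leqslant C\norm{s}_{m+d}
\quad\text{for $A\in\cA$ of order $\leqslant d$},\label{estA}\\
\norm{s}_1^2\leqslant C\big(\langle Hs,s\rangle+\norm{s}_0^2\big).\label{gard}
\end{gather}
The next statement is a weak form of the spectral gap of \cite{MM02}. We
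include the argument for completeness.

\begin{prop}\label{gap}
There is $\mu>0$ such that $\spec(H)\subset\{0\}\cup[\mu,+\infty[$ on
$L^2(X,E_p)$, for all $t$.
\end{prop}

\begin{proof}
If $s$ is an odd form, then \eqref{H2}, \eqref{estA} and \eqref{gard} imply
\[
\mu_0\norm{s}_0^2\leqslant\langle\mN s,s\rangle
\leqslant\langle Hs,s\rangle+C|t|\,\norm{s}_1^2
\leqslant C'\langle Hs,s\rangle+C'|t|\,\norm{s}_0^2 .
\]
So $H\geqslant\mu_0/(2C')$ on odd forms when $|t|$ is small. The operator $D_p$
maps an even eigensection of $H$ with nonzero eigenvalue to a nonzero odd one
with the same eigenvalue. This proves the claim for small $|t|$. Only finitely
many $t$ remain, and for each of them the spectrum is discrete.
\end{proof}

From now on we write $P=P_p$. We shall use two inverses.
\begin{itemize}
\item The \textbf{\emph{Green operator}} $G$ acts on sections of $E_p$. It
vanishes on $\ke(H)=\ke(D_p)$ and inverts $H$ on the orthogonal complement.
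Thus $GH=HG=1-P$, and $G$ commutes with $D_p$.
\item The \textbf{\emph{shifted resolvent}} $Q=(H+a)^{-1}$ acts on sections of
$(V\otimes E)_p$. It exists because $H+a\geqslant\mu_0$.
\end{itemize}
By elliptic regularity, $G$ and $Q$ preserve smooth sections and $P$ takes
values in smooth sections.

\begin{prop}\label{bounds}
For each $m\geqslant0$ there is $C>0$ such that, for all smooth $s$,
\[
\norm{Ps}_m\leqslant C\norm{s}_0,\qquad
\norm{Gs}_m\leqslant C\norm{s}_m,\qquad
\norm{Qs}_m\leqslant C\norm{s}_m .
\]
\end{prop}

\begin{proof}
Let $A=(t\nabla)^m$. Locally $H=-\frac12\sum_i(t\nabla_{e_i})^2$ up to terms of
order $\leqslant1$. So $HA-AH$ has order $\leqslant m+1$, by \eqref{rel}. We
apply \eqref{gard} to $Au$, where $u$ is smooth, and obtain
\[
\norm{u}_{m+1}^2\leqslant C\big(\norm{HAu}_0+\norm{u}_m\big)\norm{u}_m
\leqslant C'\big(\norm{Hu}_m+\norm{u}_{m+1}\big)\norm{u}_m .
\]
Therefore
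\begin{equation}\label{ell}
\norm{u}_{m+1}\leqslant C\big(\norm{Hu}_m+\norm{u}_m\big).
\end{equation}
For $m=0$ the three bounds hold with the constants $1$, $1/\mu$ and $1/\mu_0$.
For $u=Ps$, $Gs$ and $Qs$ we have $Hu=0$, $s-Ps$ and $s-au$ respectively, so
\eqref{ell} gives the bounds by induction on $m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Berezin-Toeplitz quantization}\label{s3}

In Section \ref{s3.1} we expand an arbitrary product of the operators
introduced so far. Theorem \ref{main} follows in Section \ref{s3.2}. Section
\ref{s3.3} is a complement on the uniqueness of the coefficients.

\subsection{Asymptotic expansion of words}\label{s3.1}

\begin{defn}\label{defW}
A \textbf{\emph{word}} is a family of operators
$L^2(X,E_p)\to\cC^\infty(X,F_p)$ of the form
\begin{equation}\label{word}
W=A_l\,R_l\cdots A_1\,R_1\,A_0\,P,\qquad
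l\geqslant0,\quad A_i\in\cA,\quad R_i\in\{G,Q\},
\end{equation}
where the twisting bundles of consecutive factors match. We denote by
$\cW(F)$, or $\cW$, the space of finite sums of words. For $W,W'\in\cW$ we
write $W\equiv W'$ if $W-W'\in t\cW$.
\end{defn}

By \eqref{estA} and Proposition \ref{bounds}, the $L^2$ operator norms satisfy
\begin{equation}\label{bdd}
\sup_t\norm{W}<\infty\qquad\text{for every }W\in\cW .
\end{equation}
Left multiplication by an element of $\cA$, by $G$, by $Q$, and hence by
$P=1-GH$, preserves $\cW$ and the relation $\equiv$.

For a bundle map $\varphi:E\to V^{\otimes k}\otimes F$ we define the
\textbf{\emph{reduced word}}
\[
\Phi_k(\varphi)=Z^{*k}\varphi\,P\in\cW(F).
\]
The next proposition shows that, modulo $t\cW$, the nonlocal operators $Q$,
$P$ and $G$ act on reduced words by pointwise linear algebra.

\begin{prop}\label{rules}
The following congruences hold.
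\begin{itemize}
\item[(i)] $AP\equiv\sum_k\Phi_k(\varphi_k)$ for $A\in\cA(E,F)$, with
$\varphi_k$ as in \eqref{normal}.
\item[(ii)] $Q\,\Phi_k(\varphi)\equiv\Phi_k\big((a^{(k+1)})^{-1}\varphi\big)$
for $F=V\otimes E$ and $k\geqslant0$.
\item[(iii)] $P\,\Phi_k(\varphi)\equiv0$ and
$G\,\Phi_k(\varphi)\equiv\Phi_k\big((a^{(k)})^{-1}\varphi\big)$ for $F=E$ and
$k\geqslant1$.
\item[(iv)] $G\,\Phi_0(\varphi)\equiv0$ for $F=E$.
\end{itemize}
In each case the two sides differ by $t$ times a sum of words in which one
factor depends differentially on $A$, respectively $\varphi$, and the other
factors are fixed.
\end{prop}

\begin{proof}
(i) Since $HP=0$, \eqref{ZH} gives $(H+a)ZP=tB_0P$, that is, $ZP=tQB_0P$.
Hence, by \eqref{normal},
\[
AP=\sum_k\Phi_k(\varphi_k)+t\,(A'QB_0P+A''P).
\]

For the other rules we multiply \eqref{HZ} by $P$ on the right:
\begin{equation}\label{eigen}
(H+\psi)\,\Phi_k(\varphi')=\Phi_k\big((a^{(k)}+\psi)\varphi'\big)+tBP,
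\end{equation}
where $B$ depends differentially on $\varphi'$.

(ii) Let $\psi=a$ on $F=V\otimes E$, so that $a^{(k)}+\psi=a^{(k+1)}$, and let
$\varphi'=(a^{(k+1)})^{-1}\varphi$. Applying $Q$ to \eqref{eigen} gives
$Q\Phi_k(\varphi)=\Phi_k(\varphi')-tQBP$.

(iii) Let $\psi=0$ and $\varphi'=(a^{(k)})^{-1}\varphi$. Applying $P$ and $G$
to \eqref{eigen} gives
\[
P\Phi_k(\varphi)=-tPBP,\qquad
G\Phi_k(\varphi)=\Phi_k(\varphi')-P\Phi_k(\varphi')-tGBP .
\]
The first identity, used for $\varphi'$ in place of $\varphi$, shows that
$P\Phi_k(\varphi')\equiv0$.

(iv) Let $\psi=0$, $k=0$ and $\varphi'=\varphi$. Since $G=G^2H$ and
$a^{(0)}=0$, \eqref{eigen} gives $G\Phi_0(\varphi)=tG^2BP$.

The last assertion can be read off from these formulas.
\end{proof}

Suppose that a word \eqref{word} varies with
$f,g\in\cC^\infty(X,\End(E))$. We call it \textbf{\emph{bidifferential}} in
either of two cases: one factor $A_i$ depends differentially on $f$ and another
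on $g$; or the coefficients of a single factor $A_i$ are bidifferential
operators applied to $(f,g)$. In both cases all other factors must be fixed.
We use the same term for finite sums of such words.

\begin{thm}\label{thmW}
For each $W\in\cW(E)$ there are $\sigma_j\in\cC^\infty(X,\End(E))$ and
$W_N\in\cW(E)$ such that, for all $N\geqslant0$ and all $t$,
\begin{equation}\label{expW}
PW=\sum_{j=0}^{N-1}t^j\,T_{\sigma_j,\,p}+t^N\,PW_N .
\end{equation}
If $W$ is bidifferential, each $\sigma_j$ is given by a bidifferential
operator applied to $(f,g)$.
\end{thm}

\begin{proof}
We read a word \eqref{word} from right to left. By Proposition
\ref{rules}\,(i), $A_0P$ is congruent to a sum of reduced words. This property
survives left multiplication by $R_i$, by (ii)--(iv). It also survives left
multiplication by $A_i$, by (i) applied to $A=A_iZ^{*k}\varphi$. Hence
\begin{equation}\label{red}
W\equiv\sum_k\Phi_k(\varphi_k)
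\end{equation}
for some $\varphi_k$. Put $\sigma_0=\varphi_0$. By (iii),
$PW\equiv P\Phi_0(\sigma_0)=T_{\sigma_0,\,p}$, that is,
$PW=T_{\sigma_0,\,p}+tW_1$ with $W_1\in\cW(E)$. Multiplying by $P$ on the left,
we get
\[
PW=T_{\sigma_0,\,p}+t\,PW_1 .
\]
The same step applied to $W_1,W_2,\dots$ gives \eqref{expW}, with $W_0=W$.

Only two operations were used: composing adjacent factors from $\cA$, and
rewriting the right end of a word by Proposition \ref{rules}. Both take
bidifferential words to sums of bidifferential words, by Notation \ref{dep}
and the last assertion of the proposition. So if $W$ is bidifferential, then
so are the $\varphi_k$ and $W_1$, and by induction all $\sigma_j$.
\end{proof}

\subsection{Product of Toeplitz operators}\label{s3.2}

\begin{proof}[Proof of Theorem \ref{main}]
For $f\in\cC^\infty(X,\End(E))$ consider the bundle map
\[
\gamma(f)=\frac1{\sqrt2}\,[D_p,f]
=\sum_j\big(Z_{n+j}^*\,(\nabla_{\ov w_j}f)-(\nabla_{w_j}f)\,Z_{n+j}\big).
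\]
Since $D_pP=0$ and $PD_p=0$, we have $D_p\,gP=\sqrt2\,\gamma(g)P$ and
$PfD_p=-\sqrt2\,P\gamma(f)$. Moreover $1-P=\frac{t^2}2D_pGD_p$. Therefore
\begin{equation}\label{start}
T_{f,\,p}\,T_{g,\,p}=T_{fg,\,p}-Pf(1-P)gP=T_{fg,\,p}+p^{-1}PW,
\qquad W=\gamma(f)\,G\,\gamma(g)\,P .
\end{equation}
The word $W$ is bidifferential, and $PW$ does not depend on the sign of $t$. We
take $N=2k$ in \eqref{expW} and average the identities for $t=p^{-1/2}$ and
$t=-p^{-1/2}$. The odd powers cancel, and \eqref{bdd} gives
\[
PW=\sum_{r=0}^{k-1}p^{-r}\,T_{\sigma_{2r},\,p}+\mO(p^{-k}).
\]
With \eqref{start}, this proves \eqref{exp} for the bidifferential operators
$C_0(f,g)=fg$ and $C_{r+1}(f,g)=\sigma_{2r}$.

To find $C_1(f,g)=\sigma_0$ we carry out the reduction \eqref{red}. Let
$(a^{jk})$ be the inverse of the matrix $(a_{jk})$. By Proposition
\ref{rules}\,(i) and (iii),
\[
\gamma(g)P\equiv\Phi_1\Big(\sum_kv_{n+k}\otimes\nabla_{\ov w_k}g\Big),\qquad
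G\gamma(g)P\equiv\sum_{j,k}Z_{n+j}^*\,a^{jk}\,(\nabla_{\ov w_k}g)\,P .
\]
We multiply by $\gamma(f)$ and use
$Z_{n+i}Z_{n+j}^*=\delta_{ij}-Z_{n+j}^*Z_{n+i}$. By (i) we obtain
$W\equiv\Phi_0(\sigma_0)+\Phi_2(\varphi_2)$ for some $\varphi_2$, where
\begin{equation}\label{C1}
C_1(f,g)=\sigma_0=-\sum_{j,k}a^{jk}\,(\nabla_{w_j}f)(\nabla_{\ov w_k}g).
\end{equation}

Now let $f,g\in\cC^\infty(X)$. At a given point choose $\{w_j\}$ with
$a_{jk}=a_j\delta_{jk}$. Evaluating $df=\imat\,R^L(\xi_f,\cdot)$ on $w_j$ and
$\ov w_j$, we find
$\xi_f=\imat\sum_ja_j^{-1}\big((w_jf)\,\ov w_j-(\ov w_jf)\,w_j\big)$. Hence, by
\eqref{C1},
\[
C_1(f,g)-C_1(g,f)
=-\sum_j\frac{(w_jf)(\ov w_jg)-(\ov w_jf)(w_jg)}{a_j}\,\Id_E
=\imat\,\{f,g\}\Id_E .
\]
Finally, \eqref{comm} follows by subtracting the expansions \eqref{exp} for
$(f,g)$ and $(g,f)$.
\end{proof}

\begin{rem}
Since $\norm{T_{f,\,p}}\leqslant\norm{f}_\infty:=\sup_{x\in X}\norm{f(x)}$,
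expansions of the form \eqref{toep} can be multiplied term by term. So the
Toeplitz operators form an algebra. If $g^{TX}=\om(\cdot,J\cdot)$, then
$a=2\pi\Id$, and \eqref{C1} becomes the formula
$C_1(f,g)=-\frac1{2\pi}\langle\nabla^{1,0}f,\nabla^{0,1}g\rangle$, which Ioos
\cite{Io} obtained by kernel calculus.
\end{rem}

\subsection{Uniqueness of the coefficients}\label{s3.3}

The following result of \cite{MM08} was not used above. It also has a proof
without kernels, by Gaussian test sections in the spirit of Tian's peak
sections \cite{Ti}.

\begin{thm}\label{thmnorm}
For $f\in\cC^\infty(X,\End(E))$ we have
$\lim_{p\to\infty}\norm{T_{f,\,p}}=\norm{f}_\infty$.
\end{thm}

\begin{proof}
Only the lower bound needs proof. Fix $x_0\in X$ and smooth coordinates
$z\in\C^n$ centered at $x_0$ such that, at $x_0$, the $dz_j$ have type $(1,0)$
and $R^L=\sum_jdz_j\wedge d\ov z_j$. A unit frame $e_L$ of $L$ which is
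parallel along rays has connection form
$\frac12\sum_j(z_jd\ov z_j-\ov z_jdz_j)+\mO(|z|^2)$. For a smooth section $u$
of $E$ with compact support in the chart, consider the form of degree zero
$s_u=p^{n/2}e^{-p|z|^2/2}\,e_L^{\otimes p}\otimes u$. Then
$\norm{s_u}_0\to\kappa\,|u(x_0)|$, with $\kappa>0$ independent of $u$, and
\[
\nabla s_u=-p\sum_j\ov z_j\,dz_j\otimes s_u
+p^{n/2}e^{-p|z|^2/2}\,\mO(1+p|z|^2).
\]
The $(0,1)$-part of $dz_j$ is $\mO(|z|)$. Hence $\norm{s_u}_1=\mO(1)$ and
$\norm{t\nabla^{0,1}s_u}_0=\mO(|t|)$. As $\mN s_u=0$, \eqref{H2} gives
$\langle Hs_u,s_u\rangle=\mO(|t|)$, and so $\norm{(1-P)s_u}_0\to0$ by
Proposition \ref{gap}. The same holds for $fs_u=s_{fu}$. Thus
$\norm{T_{f,\,p}s_u-s_{fu}}_0\to0$, and
$|u(x_0)|\liminf_p\norm{T_{f,\,p}}\geqslant|f(x_0)u(x_0)|$ for all $x_0$ and $u$.
\end{proof}

\begin{rem}
By Theorem \ref{thmnorm}, a Toeplitz operator determines the sections $g_r$ in
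\eqref{toep}. Hence the $C_r$ do not depend on the choices made in Section
\ref{s1}, and they coincide with those of \cite{MM08}. For the same reason,
the associativity of composition passes to the Berezin-Toeplitz star-product
$f*g=\sum_r\hbar^rC_r(f,g)$.
\end{rem}

\end{document}
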